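\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title{A Short Proof of the Volume Rigidity of Simplicial Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theorems of Kalai and Fogelsanger say that a generic realisation of a connected simplicial $(d-1)$-manifold in $\R^d$, $d\geq 3$, is locally determined by its edge lengths. Cruickshank, Jackson and Tanigawa deduced that it is also locally determined by the volumes of its $k$-faces, for each $1\leq k\leq d-3$. We will give a short, elementary proof of their theorem which assumes no result from rigidity theory. The main step is to show that any two adjacent facets lie in a subgraph which is one vertex split away from the graph of a smaller simplicial circuit. The same step settles the case $k=d-2$, which they conjectured and had verified for $d\leq 6$.
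\end{abstract}

\noindent{\small\textbf{MSC classification:} 52C25 (Primary); 05E45, 57Q15 (Secondary)}

\section{Introduction}

A {\em realisation} of a hypergraph $H=(V,E)$ in $\R^d$ is a map $p:V\to\R^d$. It turns each hyperedge into a simplex, and we can ask whether the volumes of these simplices determine $p$ locally. The pair $(H,p)$ is {\em volume rigid} if every realisation which is sufficiently close to $p$, and gives each hyperedge the same volume as $p$ does, is congruent to $p$. We call $p$ {\em generic} if its $d|V|$ coordinates are algebraically independent over $\Q$.

For graphs this is the usual rigidity of bar-joint frameworks. Gluck \cite{G} proved that the graph of a triangulated 2-sphere is generically rigid in $\R^3$. The corresponding result for connected simplicial $(d-1)$-manifolds in $\R^d$ is due to Kalai \cite{K} when $d\geq4$ and to Fogelsanger \cite{F} when $d\geq 3$. (Our complexes are finite and our manifolds have no boundary.) Cruickshank, Jackson and Tanigawa \cite{CJT} obtained the following extension to higher dimensional faces.

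\begin{theorem}\label{thm:main}
Suppose that $d\geq 4$ and $1\leq k\leq d-3$. If $H$ is the hypergraph of $k$-faces of a connected simplicial $(d-1)$-manifold, then $(H,p)$ is volume rigid for every generic realisation $p$ in $\R^d$.
\end{theorem}

Their proof has a local part and a global part. The local part is that the $k$-volumes in a generic simplex with at least $k+3$ vertices determine its edge lengths to first order. This is derived in \cite{CJT} from the spectrum of a Kneser graph and an induction. Lew, Nevo, Peled and Raz \cite{LNPR} independently derived it from the chain rule and a theorem of Gottlieb \cite{Go}. Lemma \ref{lem:simplex} below is a shortened form of the argument in \cite{LNPR}.

The global part is Kalai's theorem, which is the case $k=1$ of Theorem \ref{thm:main} and is quoted in \cite{CJT}. Most of the difficulty lies here. Kalai passes to links in homology manifolds, and uses coning and gluing to reduce to Gluck's theorem. Fogelsanger works with minimal cycles, or {\em circuits}. He contracts an edge, partitions the resulting cycle into circuits, lifts each of them, and completes each lift to a circuit by adding new facets. He then shows that the completed pieces are rigid by Whiteley's vertex splitting lemma \cite{W}, that they cover the graph, and that they can be ordered so as to be glued together. Recent accounts of this {\em Fogelsanger decomposition} can be found in \cite{CJJT,CJTglobal,O}.

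We will borrow Fogelsanger's ideas of inducting on circuits and lifting a circuit from a contraction, but we will not need his decomposition. The new idea, Lemma \ref{lem:key}, is to fix two adjacent facets first and to choose the edge afterwards. For the right edge, a single lifted circuit contains the vertices of both facets. One vertex split then shows that the two facets move together, and this is all that is required. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}. It relies only on textbook calculus, linear algebra and topology.

Since our induction never adds a facet to the complex, it applies equally well to faces of dimension $d-2$, whose volumes do not make individual facets rigid. In Section \ref{sec:ridges} we use this to prove \cite[Conjecture 2]{CJT}.

\begin{theorem}\label{thm:ridges}
The conclusion of Theorem \ref{thm:main} also holds when $d\geq 3$ and $k=d-2$.
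\end{theorem}

The case $d=3$ is Fogelsanger's, and the cases $d=4,5,6$ were proved in \cite{CJT}, the last two with the help of a computer. We are not aware of an earlier proof for $d\geq 7$.

\section{Volumes and edge lengths}

In this section we linearise the problem and deal with a single simplex. We fix $d\geq 3$ throughout, and write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$.

\subsection{Infinitesimal motions}

The squared volume of a hyperedge $\Delta=\{v_0,\dots,v_k\}$ is
\begin{equation}\label{eq:gram}
f_\Delta(p)=\Vol(p(\Delta))^2=\frac{1}{(k!)^2}\det\big(\langle p(v_i)-p(v_0),\,p(v_j)-p(v_0)\rangle\big)_{1\leq i,j\leq k}.
\end{equation}
Each of these inner products is a rational linear combination of the squared lengths $\ell_{uv}=\|p(u)-p(v)\|^2$, $u,v\in\Delta$. Hence $f_\Delta=P_\Delta(\ell)$, where $P_\Delta$ (the Cayley--Menger polynomial) has rational coefficients, is homogeneous of degree $k$, and is invariant under permutations of the vertices of $\Delta$.

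Let $R(H,p)$ be the Jacobian of $(f_\Delta)_{\Delta\in E}$ at $p$. The elements $\dot p:V\to\R^d$ of its kernel are the {\em infinitesimal motions} of $(H,p)$. They include the {\em trivial} motions $\tau\circ p$, where $\tau$ is an {\em infinitesimal isometry}, i.e.\ a map $y\mapsto Sy+c$ with $S$ skew-symmetric. We will use two elementary facts.
\begin{itemize}
\item[(F1)] An infinitesimal isometry is determined by its values at $d$ affinely independent points, since a skew-symmetric matrix of rank at most one is zero.
\item[(F2)] A matrix of polynomials with rational coefficients attains its maximum rank at every generic point, since a nonzero minor cannot vanish there.
\end{itemize}
We say that a hypergraph $H$ with at least $d$ vertices is {\em rigid} if $\dim\ker R(H,p)\leq\binom{d+1}{2}$ for some realisation $p$ in $\R^d$. By (F1) and (F2), this holds if and only if all infinitesimal motions of all generic realisations are trivial. For example, the complete graph $K_{d+1}$ is rigid: the $d$ edge directions at each vertex of a $d$-simplex are independent, so the $\binom{d+1}{2}$ rows of its matrix are independent.

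The next result is standard, and its proof follows Asimow and Roth \cite{AR}.

\begin{proposition}\label{prop:local}
If $H$ is rigid and $p$ is generic, then $(H,p)$ is volume rigid.
\end{proposition}
\begin{proof}
The rank of the Jacobian is maximal at $p$ and hence constant near $p$. Thus the realisations near $p$ with the same volumes as $p$ form a manifold $N$ of dimension $\binom{d+1}{2}$. The isometry group of $\R^d$ has the same dimension, and the map $g\mapsto g\circ p$ is an immersion at the identity by (F1). Its image therefore contains a neighbourhood of $p$ in $N$.
\end{proof}

\subsection{The faces of a simplex}

As in \cite[Proposition 7]{LNPR}, we apply the chain rule and evaluate at a regular simplex. The resulting matrix is one of Gottlieb's inclusion matrices, but we can find its kernel directly.

\begin{lemma}\label{lem:simplex}
Let $1\leq k\leq d-2$, let $K$ be the hypergraph of all $(k+1)$-subsets of a $(k+3)$-set $X$, and let $p:X\to\R^d$ be generic. Then every infinitesimal motion of $(K,p)$ is an infinitesimal motion of the complete graph on $X$.
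\end{lemma}
\begin{proof}
By the chain rule, it is enough to show that the matrix $J=(\partial P_\Delta/\partial\ell_e)$, with rows indexed by the hyperedges $\Delta$ and columns by the pairs $e\subset X$, has zero kernel. By (F2) we may check this at a regular simplex with unit edges. There, by symmetry, the entry of $J$ is a constant $c$ when $e\subseteq\Delta$ and is zero otherwise. We have $c\neq0$ because scaling changes volumes.

Suppose that $Jz=0$, and put $z(Y)=\sum_{e\subseteq Y}z_e$ for $Y\subseteq X$. Then $z(Y)=0$ when $|Y|=k+1$. The identity $(|Y|-2)\,z(Y)=\sum_{y\in Y}z(Y-y)$ extends this to all larger sets $Y$. Hence, for each pair $uv$,
\[
z_{uv}=z(X)-z(X-u)-z(X-v)+z(X-u-v)=0.\qedhere
\]
\end{proof}

\section{Two contraction lemmas}

Let $u,v$ be distinct vertices. The {\em contraction of $u$ onto $v$} is the operation $\pi$ on sets of vertices which discards every set containing both $u$ and $v$, and replaces $u$ by $v$ in all other sets. For a hypergraph $H=(V,E)$, we denote by $H/uv$ the hypergraph on $V-u$ whose hyperedges are the images of those of $H$.

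\subsection{Whiteley's vertex splitting lemma}

The following lemma and its method of proof are due to Whiteley \cite{W}.

\begin{lemma}\label{lem:split}
Let $uv$ be an edge of a graph $G$ such that $u$ and $v$ have at least $d-1$ common neighbours. If $G/uv$ is rigid, then so is $G$.
\end{lemma}
\begin{proof}
Let $q$ be a generic realisation of $G/uv$ and let $w_1,\dots,w_{d-1}$ be common neighbours of $u$ and $v$. Choose a vector $\bn$ which extends the vectors $q(v)-q(w_i)$ to a basis of $\R^d$. Extend $q$ to a realisation $p_t$ of $G$ by putting $p_t(u)=q(v)+t\bn$, and let $R_t$ be $R(G,p_t)$ with row $uv$ divided by $t$. The entries of $R_t$ are polynomials in $t$, so $R_0$ is defined.

Suppose that $R_0\dot p=0$. Row $uv$ shows that $\dot p(u)-\dot p(v)$ is orthogonal to $\bn$, and the difference of rows $uw_i$ and $vw_i$ shows that it is orthogonal to $q(v)-q(w_i)$. Hence $\dot p(u)=\dot p(v)$. The rows other than $uv$ now say that $\dot p$ restricts to an infinitesimal motion of $(G/uv,q)$. Thus $\dim\ker R_0\leq\binom{d+1}{2}$. The same bound holds for $R_t$, and so for $R(G,p_t)$, when $t$ is small and nonzero.
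\end{proof}

\subsection{A lemma on adjacent facets}

We will use simplicial chains over $\Z_2$. A {\em $j$-chain} is a finite family $\cS$ of $(j+1)$-sets, called its {\em facets}, and chains are added by symmetric difference. We write $V(\cS)$ for the union of the facets, and $H_k(\cS)$ for the hypergraph on $V(\cS)$ formed by their $(k+1)$-subsets. The {\em boundary} $\partial\cS$ consists of the $j$-sets which lie in an odd number of facets. (When $j=0$, the only $j$-set is the empty set.) We extend $\pi$ linearly to chains, so that equal images cancel in pairs. As for any simplicial map, we have $\pi\partial=\partial\pi$, and of course $\partial\partial=0$.

A {\em cycle} is a chain with empty boundary, and a {\em circuit} is a minimal nonempty cycle. Every cycle is a disjoint union of circuits. Two facets are {\em adjacent} if they differ in exactly one vertex. A circuit is connected under adjacency, since each connected component of a cycle is again a cycle.

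\begin{lemma}\label{lem:key}
Let $\cS$ be a $(d-1)$-circuit which is not the boundary of a $d$-simplex, and let $F,F'$ be adjacent facets of $\cS$. Then there exist distinct $u,v\in F'$ and $\cT\subseteq\cS$ such that:
\begin{itemize}
\item[(a)] the contraction of $u$ onto $v$ maps $\cT$ bijectively onto a circuit $\cC$;
\item[(b)] $\partial\cT=\{A+u,\,A+v:A\in\cL\}$ for some nonempty $(d-3)$-cycle $\cL$ with $u,v\notin V(\cL)$;
\item[(c)] $F\cup F'\subseteq V(\cT)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u$ be the vertex in $F'\setminus F$. The $d$-subsets of $F+u$ form a cycle different from $\cS$, so one of them is missing from $\cS$. It is neither $F$ nor $F'$, and hence it is $F+u-v$ for some $v\in F\cap F'$. Let $\pi$ be the contraction of $u$ onto $v$.

By the choice of $v$, the only facet of $\cS$ with image $F$ is $F$ itself. So $F$ belongs to the cycle $\pi\cS$, and therefore to a circuit $\cC\subseteq\pi\cS$. Form $\cT$ by choosing one preimage in $\cS$ for each facet of $\cC$. Then (a) holds, $F\in\cT$, and no facet of $\cT$ contains both $u$ and $v$.

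In particular $F'\notin\cT$, so $\partial\cT\neq\emptyset$ by the minimality of $\cS$. On the other hand $\pi\partial\cT=\partial\cC=\emptyset$. Since $\pi$ discards no member of $\partial\cT$, these members must cancel in pairs $A+u,A+v$. The family $\cL$ of these sets $A$ is a cycle, because $B\in\partial\cL$ would give $B+u\in\partial\partial\cT$. This proves (b). It also shows that $u\in V(\cT)$, which gives (c).
\end{proof}

\section{Volume rigidity of simplicial circuits}

We need one fact from topology: the facets of a connected simplicial $(d-1)$-manifold $M$ form a circuit. This is the statement that $H_{d-1}(M;\Z_2)$ has exactly one nonzero element, the sum of all the facets; see \cite[Theorem 3.26]{H} and the discussion which follows it.

\subsection{Graphs of circuits and the proof of Theorem \ref{thm:main}}\label{sec:proof}

We first use Lemma \ref{lem:key} to give a new proof of Fogelsanger's theorem \cite{F} for circuits.

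\begin{theorem}\label{thm:graph}
The graph $H_1(\cS)$ of every $(d-1)$-circuit $\cS$ is rigid.
\end{theorem}
\begin{proof}
We use induction on $|V(\cS)|$. If $\cS$ is the boundary of a $d$-simplex, then its graph is $K_{d+1}$, which is rigid. Otherwise, let $p$ be generic and let $\dot p$ be an infinitesimal motion of $(H_1(\cS),p)$.

Given adjacent facets $F,F'$, apply Lemma \ref{lem:key} and consider the subgraph $G=H_1(\cT)+uv$ of $H_1(\cS)$. By (a) and induction, $G/uv=H_1(\cC)$ is rigid. The nonempty cycle $\cL$ has at least two facets, and so at least $d-1$ vertices. By (b) these are common neighbours of $u$ and $v$ in $G$. Hence $G$ is rigid by Lemma \ref{lem:split}, and (c) implies that $\dot p$ is trivial on $F\cup F'$.

By (F1), it follows that $\dot p$ is given on each facet by a unique infinitesimal isometry, and that adjacent facets have the same one. Since $\cS$ is connected under adjacency, $\dot p$ is trivial.
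\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cS$ be the circuit formed by the facets of the manifold, and let $\dot p$ be an infinitesimal motion of $(H_k(\cS),p)$. Since $k+3\leq d$, every edge lies in a $(k+3)$-subset of a facet. So $\dot p$ is an infinitesimal motion of $(H_1(\cS),p)$ by Lemma \ref{lem:simplex}, and is trivial by Theorem \ref{thm:graph}. Now apply Proposition \ref{prop:local}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:ridges}}\label{sec:ridges}

To run the same induction for $k=d-2$, we only need a replacement for Lemma \ref{lem:split}. The limit argument below is a special case of the one in the vertex splitting lemma of \cite[Section 3.2]{CJT}, and a similar choice of coordinates is used in \cite[Section 4]{CJT}. The additional observation is that the cycle $\cL$ and a single hyperedge through $u$ and $v$ are enough to give full rank.

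\begin{lemma}\label{lem:ridgesplit}
Let $H$ be a $(d-1)$-uniform hypergraph and let $u,v$ be distinct vertices of a hyperedge $\Delta$. Let $\cL$ be a nonempty $(d-3)$-cycle with $u,v\notin V(\cL)$ such that $A+u$ and $A+v$ are hyperedges for all $A\in\cL$. If $H/uv$ is rigid, then so is $H$.
\end{lemma}
\begin{proof}
For a realisation $q$ of $H/uv$ and a vector $\bn$, define $p_t$ as in Lemma \ref{lem:split}. Taking $v_0=v$ in \eqref{eq:gram} gives $f_\Delta(p)=\langle Qy,y\rangle$, where $y=p(u)-p(v)$ and $Q$ is a symmetric matrix whose entries are polynomials over $\Q$ in the coordinates of $p(\Delta-u)$. So row $\Delta$ of $R(H,p_t)$ is the functional
\[
\dot p\mapsto 2t\,\langle Q\bn,\dot p(u)-\dot p(v)\rangle+O(t^2).
\]
Let $R_t$ be obtained by dividing this row by $t$, and suppose that $R_0\dot p=0$. Then $\dot p(u)-\dot p(v)$ is orthogonal to $Q\bn$. For $A\in\cL$, the difference of rows $A+u$ and $A+v$ shows that it is also orthogonal to $g_A$, the gradient of $f_{A+v}$ at $q$ with respect to the position of $v$. If $Q\bn$ and the vectors $g_A$ span $\R^d$ for generic $(q,\bn)$, then $\dot p(u)=\dot p(v)$ and we can finish as in Lemma \ref{lem:split}. By (F2), it suffices to find one pair $(q,\bn)$ for which they span.

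We use the formula for volume in terms of base and height. When $q(A)$ is affinely independent, it shows that $g_A$ is a positive multiple of the altitude vector from the affine span of $q(A)$ to $q(v)$. When $q(\Delta-u)$ is affinely independent, it shows that $Q$ is a positive multiple of the orthogonal projection onto the normal space of $q(\Delta-u)$.

Choose $A_0=\{a_1,\dots,a_{d-2}\}\in\cL$ and let $\be_1,\dots,\be_d$ be the standard basis. Put $q(v)=0$ and $q(a_i)=\be_i$, and place all other vertices at $\be_{d-1}$. Since $\cL$ is a cycle, each set $A_0-a_i$ lies in a second facet of $\cL$. Hence every $(d-2)$-subset of $\{\be_1,\dots,\be_{d-1}\}$ is $q(A)$ for some $A\in\cL$. The corresponding vectors $g_A$ are nonzero multiples of $s-\be_1,\dots,s-\be_{d-1}$, where $s=\be_1+\dots+\be_{d-1}$. These sum to $(d-2)s$, and so they span the hyperplane $W=\be_d^\perp$.

Finally, perturb $q$ slightly within $W$ so that $q(\Delta-u)$ is affinely independent. The chosen vectors $g_A$ still span $W$, and $Q\be_d$ is a positive multiple of $\be_d$. We can therefore take $\bn=\be_d$.
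\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ridges}]
By Proposition \ref{prop:local}, it suffices to show that $H_{d-2}(\cS)$ is rigid for every $(d-1)$-circuit $\cS$. We use induction on $|V(\cS)|$. For the boundary of a $d$-simplex, this follows from Lemma \ref{lem:simplex} and the rigidity of $K_{d+1}$.

Otherwise, apply Lemma \ref{lem:key} to any adjacent facets $F,F'$, and choose a $(d-1)$-set $\Delta$ with $\{u,v\}\subseteq\Delta\subset F'$. Let $H\subseteq H_{d-2}(\cS)$ be obtained by adding the hyperedge $\Delta$ to $H_{d-2}(\cT)$. By (c) this adds no new vertex, so $H/uv=H_{d-2}(\cC)$, which is rigid by induction. Hence $H$ is rigid by (b) and Lemma \ref{lem:ridgesplit}. Thus every infinitesimal motion of a generic realisation of $H_{d-2}(\cS)$ is trivial on $F\cup F'$. As in the proof of Theorem \ref{thm:graph}, (F1) and the connectivity of $\cS$ imply that the motion is trivial.
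\end{proof}

\section{Closing remarks and open problems}

\subsection{The range of the theorems}
The proofs show that $H_k(\cS)$ is rigid in $\R^d$ for every $(d-1)$-circuit $\cS$ and all $1\leq k\leq d-2$. In particular, both theorems hold for strongly connected pseudomanifolds. The bound on $k$ is best possible, since the boundary of a $d$-simplex has only $d+1<\binom{d+1}{2}$ facets. It would be interesting to know which circuits $\cS$ have the property that $H_{d-1}(\cS)$ is rigid.

\subsection{Convex polytopes}
It is asked in \cite{CJT} whether every convex simplicial $d$-polytope, generic or not, has an infinitesimally volume rigid $k$-skeleton for all $1\leq k\leq d-2$. Right angles give an obstruction when $k=d-2$ and $d\geq4$. Consider the simplex with vertices $0,\be_1,\dots,\be_d$. The derivative of the determinant at the identity is the trace, so by \eqref{eq:gram} the rows of the $(d-2)$-faces through $0$ are combinations of the rows of the $d$ edges through $0$. There are only $d$ other $(d-2)$-faces, and hence the rank is at most $2d<\binom{d+1}{2}$. One could still look for a natural condition on the angles of a polytope under which the answer is positive.

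\end{document}
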